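\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FZ}{\mathcal{F}^{\scriptscriptstyle Z}}
\newcommand{\Zl}{Z_{\ell}}
\newcommand{\TF}{\mathcal{T}_{/\mkern-5mu/\mathcal{F}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Central points in braided enriched monoidal categories}
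\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morrison, Penneys, and Plavnik showed that a closed monoidal category enriched in a braided closed monoidal category $\cV$ is tensored exactly when its classifying functor is strong monoidal.
We give a short, self-contained proof of this theorem, including the classification on which it rests.
Every coherence axiom for the classifying functor follows from one uniqueness statement about graded morphisms out of the unit object.

We also show that when closedness is assumed on one side only, the Drinfeld center in the published statement has to be read as the lax center.
For rigid or biclosed categories no change is needed.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{MP}, Morrison and Penneys described rigid monoidal categories enriched in a braided monoidal category $\cV$ by means of braided oplax monoidal functors from $\cV$ to Drinfeld centers.
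Together with Plavnik, they then passed from rigid to closed categories and identified those whose functor is strong monoidal \cite[Thms.~1.1 and 1.2]{MPP}.
This article proves both results directly from the definitions.

\begin{thm}\label{thm:Oplax}
For every braided monoidal category $\cV$, there is a bijective correspondence
\[
\left\{\,\parbox{6cm}{\rm Closed $\cV$-monoidal categories $\cC$ for which $\cC(1\to-):\cC^\cV\to\cV$ has a left adjoint}\,\right\}
\;\cong\;
\left\{\,\parbox{7.8cm}{\rm Pairs $(\cT,\FZ)$, where $\cT$ is closed monoidal, $\FZ:\cV\to\Zl(\cT)$ is braided oplax monoidal, and $\cF:\cV\to\cT$ has a right adjoint}\,\right\}
\]
under which $\cT$ is the underlying monoidal category $\cC^\cV$.
\end{thm}

Here $\Zl(\cT)$ is the \emph{lax center} \cite{DPS}, defined like the Drinfeld center $Z(\cT)$ but without asking half-braidings to be invertible, and $\cF$ is $\FZ$ followed by the forgetful functor.
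As in \cite{MPP}, \emph{closed} means that each $a\otimes-$ has a right adjoint, which for $\cC$ must be a $\cV$-adjoint.
We say \emph{biclosed} if the same holds for each $-\otimes a$ as well, and \emph{rigid} if every object has duals on both sides in the underlying category.

When $\cV$ is closed, it has a self-enrichment $\widehat\cV$, and $\cC$ is \emph{tensored} if each $\cC(a\to-):\cC\to\widehat\cV$ has a left $\cV$-adjoint.
The main theorem is the following.

\begin{thm}\label{thm:Strong}
If $\cV$ is braided and closed, Theorem \ref{thm:Oplax} restricts to a bijective correspondence
\[
\left\{\,\parbox{5cm}{\rm Closed $\cV$-monoidal categories which are tensored}\,\right\}
\;\cong\;
\left\{\,\parbox{7.8cm}{\rm Pairs $(\cT,\FZ)$, where $\cT$ is closed monoidal, $\FZ:\cV\to\Zl(\cT)$ is braided strong monoidal, and $\cF:\cV\to\cT$ has a right adjoint}\,\right\}.
\]
\end{thm}

In \cite{MPP}, both theorems are stated with $Z(\cT)$ where we have $\Zl(\cT)$.
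If half-braidings are required to be invertible, those statements are false for categories closed on one side only: Example \ref{ex:Counterexample} is a counterexample with three objects.
The next result says what holds for $Z(\cT)$.
Case (1) is the rigid statement of \cite{MPP} as printed, and case (3) identifies exactly which categories are classified by the pairs appearing there.

\begin{thm}\label{thm:Drinfeld}
Theorems \ref{thm:Oplax} and \ref{thm:Strong} hold with $Z(\cT)$ in place of $\Zl(\cT)$ after any one of the following changes:
\begin{enumerate}
\item `closed' is replaced by `rigid' on both sides;
\item `closed' is replaced by `biclosed' on both sides;
\item on the left side only, each $-\otimes c$ is also required to be a tensored $\cV$-functor.
\end{enumerate}
\end{thm}

\subsection{The argument}

We compute with \emph{morphisms of degree $v$}, that is, maps $v\to\cC(a\to b)$, and call those with $a=1$ \emph{points}.
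The unit of the adjunction in Theorem \ref{thm:Oplax} is a point $\eta_v:1\to\cF(v)$ of degree $v$.
Closedness implies that every morphism of degree $v$ out of $a$ factors uniquely through $a\otimes\eta_v$.
Factoring $\eta_v\otimes a$ gives the half-braiding, and factoring $\eta_u\otimes\eta_v$ gives the oplaxitor $\nu_{u,v}$.
The axioms of a braided oplax monoidal functor then hold because factorizations are unique.
In the other direction, any monoidal category is tautologically graded by its lax center, and we pull this grading back along $\FZ$.
Theorem \ref{thm:Strong} is then one application of the Yoneda lemma.

For comparison, the proof in \cite{MPP} develops oplax module categories (\S3), proves a theorem on lifting adjunctions to $\cV$-adjunctions (\S4), imports the mate calculations of \cite[\S\S4--7]{MP} (\S6), and constructs the $\cV$-functors $[a,-]$ and $\widehat\cV\to\cC$ by hand (\S\S6--7).
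We need none of these steps.

\subsection{Earlier work}

The two constructions in the correspondence are those of \cite{MP}, and the factorization property above is a form of \cite[Lem.~4.6]{MP} and of its closed analog in \cite[\S6.4]{MPP}.
Our contribution is the way they are verified, together with the analysis of invertibility.
The passage from pairs to enriched categories is the canonical construction of \cite{KZ}.
The correspondence was extended to 2-categories in \cite{KYZZ,Dell} and to the unitary setting in \cite{DHP}, again by way of module categories or mates.
Without monoidal structures, the comparison of tensored categories with module categories goes back to \cite{Lin}; see also \cite{GP,JK}.

Our tools are standard.
Graded morphisms appear in \cite[\S2.1]{MP}, and taking them as the basic data is due to Wood \cite{Wood}; see \cite{LW} for a modern account.
Lemma \ref{lem:Pointwise} is the criterion of \cite[\S1.11]{Kelly}, which we reprove because $\cV$ is not symmetric.
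The formulas in Lemma \ref{lem:Tautological} are familiar from the monoidal Para construction \cite{CG}.
Pulling back a grading is a form of change of base \cite{EK}, and closed symmetric monoidal enriched categories are likewise recovered by change of base in \cite{Hau}.
The uniqueness argument in Proposition \ref{prop:Functor} is that of doctrinal adjunction \cite{Doc}.

\section{Enriched categories}

We keep the conventions of \cite{MP,MPP}.
Composition is read from \emph{left to right}, tensor products are written by juxtaposition, associators and unitors are suppressed, and $\cV$-monoidal categories are strict.
Inside a tensor product of morphisms, an object stands for its identity.

\subsection{Graded morphisms}

Let $\cW$ be a monoidal category with natural maps $\beta_{u,v}:uv\to vu$ which are identities when $u$ or $v$ is $1$.
We will take $\cW$ to be $\cV$ or a lax center.

\begin{defn}
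A \emph{$\cW$-graded category} $\cC$ has objects, a presheaf $v\mapsto\cC_v(a\to b)$ on $\cW$ for each pair of objects, and an associative composition
\[
\circ:\cC_u(a\to b)\times\cC_v(b\to c)\to\cC_{uv}(a\to c),
\]
natural in $u$ and $v$, with identities $\id_a\in\cC_1(a\to a)$.
We write $t^*$ for the action of a morphism $t$ of $\cW$.
Elements of $\cC_v(a\to b)$ are \emph{morphisms of degree $v$}.
Those of degree $1$ are called \emph{ordinary}, and they form the underlying category.

We call $\cC$ \emph{monoidal} if its objects form a monoid and it has an associative tensor product
\[
\cC_u(a\to b)\times\cC_v(c\to d)\to\cC_{uv}(ac\to bd),
\]
natural in $u$ and $v$, with unit $\id_1$, such that $\id_a\id_b=\id_{ab}$ and
\begin{equation}\label{eq:Interchange}
(fg)\circ(f'g')=(u\,\beta_{v,u'}\,v')^*\big((f\circ f')(g\circ g')\big)
\end{equation}
for $f,g,f',g'$ of degrees $u,v,u',v'$.
\end{defn}

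By the Yoneda lemma, a morphism $xy\to w$ in $\cV$ amounts to a family of maps $\cV(u\to x)\times\cV(v\to y)\to\cV(uv\to w)$ natural in $u$ and $v$, and equations between such families can be tested on identity morphisms.
When $\cC_v(a\to b)=\cV(v\to\cC(a\to b))$, testing the axioms above in this way gives precisely the axioms of \cite[Def.~2.1]{MP}.
Thus \emph{a $\cV$-(monoidal) category is the same as a $\cV$-graded (monoidal) category whose presheaves are represented}.
In the same way, a $\cV$-functor is a map on objects and graded morphisms which preserves degrees, the operations $t^*$, composition, and identities.

We will use the following case of \eqref{eq:Interchange} without comment:
\begin{equation}\label{eq:Plain}
(fg)\circ(f'g')=(f\circ f')(g\circ g')\qquad\text{if $g$ or $f'$ is ordinary.}
\end{equation}
It shows that $\cC^\cV$ is monoidal, and that $a\otimes-$ and $-\otimes a$ are $\cV$-functors.
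A \emph{point} is a graded morphism with source $1$.
If $f:a\to b$ has degree $u$ and $p$ is a point of degree $v$, then writing $f$ as $f\,\id_1$ or as $\id_1 f$ in \eqref{eq:Interchange} gives
\begin{equation}\label{eq:Slide}
f\circ(bp)=fp,\qquad\qquad f\circ(pb)=\beta_{u,v}^*(pf).
\end{equation}

\subsection{\texorpdfstring{$\cV$}{V}-adjunctions}

In terms of graded morphisms, a $\cV$-adjunction between $\cV$-functors $\cL:\cC\to\cD$ and $\cR:\cD\to\cC$ is a family of bijections $\theta:\cD_v(\cL(a)\to d)\to\cC_v(a\to\cR(d))$, natural in $v$, with
\begin{equation}\label{eq:Adjunction}
\theta(\cL(f)\circ g)=f\circ\theta(g),\qquad\qquad\theta(g\circ h)=\theta(g)\circ\cR(h).
\end{equation}
In degree $1$ it is an adjunction of underlying categories.

\begin{lem}\label{lem:Pointwise}\mbox{}
\begin{enumerate}
\item A $\cV$-functor $\cR:\cD\to\cC$ has a left $\cV$-adjoint if and only if for each $a\in\cC$ there are an object $a'$ and an ordinary $i_a:a\to\cR(a')$ such that $g\mapsto i_a\circ\cR(g)$ is a bijection $\cD_v(a'\to d)\to\cC_v(a\to\cR(d))$ for all $v,d$.
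\item A $\cV$-functor $\cL:\cC\to\cD$ has a right $\cV$-adjoint if and only if for each $d\in\cD$ there are an object $d'$ and an ordinary $\varepsilon_d:\cL(d')\to d$ such that $f\mapsto\cL(f)\circ\varepsilon_d$ is a bijection $\cC_v(a\to d')\to\cD_v(\cL(a)\to d)$ for all $v,a$.
\end{enumerate}
\end{lem}
\begin{proof}
Given a $\cV$-adjunction, put $i_a=\theta(\id_{\cL(a)})$, so that $\theta(g)=i_a\circ\cR(g)$.
Conversely, given the $i_a$, define $\theta$ by this formula and put $\cL(a)=a'$.
For $f:a\to b$, define $\cL(f)$ by $i_a\circ\cR(\cL(f))=f\circ i_b$.
Then \eqref{eq:Adjunction} holds by functoriality of $\cR$.
In particular,
\[
\theta(\cL(f)\circ\cL(f'))=f\circ f'\circ i_c=\theta(\cL(f\circ f'))
\]
for $f':b\to c$.
Also $\theta(\cL(t^*f))=t^*(f\circ i_b)=\theta(t^*\cL(f))$ and $\theta(\cL(\id_a))=i_a=\theta(\id_{a'})$.
As $\theta$ is injective, $\cL$ is a $\cV$-functor.
This proves (1).
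Reversing both composition and the tensor product of $\cV$ gives (2).
\end{proof}

\begin{example}\label{ex:Rigid}
A rigid $\cV$-monoidal category is biclosed.
Indeed, given a duality $\mathrm{ev}:aa^*\to1$, $\mathrm{coev}:1\to a^*a$, the map $f\mapsto(af)\circ(\mathrm{ev}\,c)$ from $\cC_v(b\to a^*c)$ to $\cC_v(ab\to c)$ has inverse $g\mapsto(\mathrm{coev}\,b)\circ(a^*g)$.
This follows from the zig-zag relations, since \eqref{eq:Plain} lets $\mathrm{ev}$ and $\mathrm{coev}$ slide past any graded morphism.
So Lemma \ref{lem:Pointwise}(2) applies to $a\otimes-$, and the other dual handles $-\otimes a$.
\end{example}

\subsection{Tensored \texorpdfstring{$\cV$}{V}-categories}

\begin{defn}
A morphism $h\in\cC_u(a\to a')$ is \emph{universal} if
\[
h\circ-:\cC_v(a'\to b)\longrightarrow\cC_{uv}(a\to b)
\]
is bijective for $v=1$ and all $b$.
It is \emph{strongly universal} if this holds for all $v$ and $b$.
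\end{defn}

A universal morphism is just a universal arrow from $u$ to $\cC(a\to-):\cC^\cV\to\cV$.
Hence this functor has a left adjoint if and only if there is a universal morphism out of $a$ in every degree.
By the Yoneda lemma,
\begin{equation}\label{eq:Yoneda}
\text{for $h$ universal and $k$ ordinary,}\qquad h\circ k\text{ is universal}\iff k\text{ is invertible.}
\end{equation}
So universal morphisms of a given source and degree are unique up to ordinary isomorphism.
When they always exist, \eqref{eq:Yoneda} also shows that a $\cV$-functor is \emph{tensored} in the sense of \cite[\S4.1]{MPP} exactly when it preserves universal morphisms.
The reader may take this as the definition.

\begin{lem}\label{lem:Universal}\mbox{}
\begin{enumerate}
\item A $\cV$-functor $\cL$ with a right $\cV$-adjoint preserves universal morphisms.
\item If $\cV$ is closed, then $\cC$ is tensored if and only if there is a strongly universal morphism out of every object in every degree.
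\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from $\cL(h)\circ k=\theta^{-1}(h\circ\theta(k))$.

For (2), recall that $\widehat\cV_v(u\to x)=\cV(uv\to x)$, and that the composite in $\widehat\cV$ of $uv\to x$ and $xw\to y$ is $uvw\to xw\to y$.
The $\cV$-functor $\cR=\cC(a\to-)$ sends $g\in\cC_v(a'\to b)$ to
\[
\cC(a\to a')\,v\xrightarrow{\ \id\,g\ }\cC(a\to a')\,\cC(a'\to b)\longrightarrow\cC(a\to b).
\]
So an ordinary morphism $u\to\cR(a')$ in $\widehat\cV$ is an element $h\in\cC_u(a\to a')$, and its composite with $\cR(g)$ is $h\circ g\in\cC_{uv}(a\to b)$.
Now apply Lemma \ref{lem:Pointwise}(1).
\end{proof}

\subsection{The lax center}

An object of $\Zl(\cT)$ is an object $z\in\cT$ with maps $e_{a,z}:az\to za$, natural in $a\in\cT$, such that $e_{1,z}=\id$ and the first equation below holds:
\begin{equation}\label{eq:Hexagons}
e_{ab,z}=(a\,e_{b,z})\circ(e_{a,z}\,b),\qquad\qquad e_{a,yz}=(e_{a,y}\,z)\circ(y\,e_{a,z}).
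\end{equation}
Morphisms are the maps $k:y\to z$ with $(ak)\circ e_{a,z}=e_{a,y}\circ(ka)$ for all $a$.
The second equation defines the tensor product, the unit has $e_{a,1}=\id$, and $\beta_{y,z}:=e_{y,z}$ is a natural family of morphisms in $\Zl(\cT)$ \cite{DPS}.
The Drinfeld center $Z(\cT)$ is the full subcategory where all $e_{a,z}$ are invertible.

A \emph{braided oplax monoidal functor} $\FZ:\cV\to\Zl(\cT)$ is a functor with natural, coassociative morphisms $\nu_{u,v}:\cF(uv)\to\cF(u)\cF(v)$ in $\Zl(\cT)$ such that
\begin{equation}\label{eq:Braided}
\nu_{u,v}\circ e_{\cF(u),\cF(v)}=\cF(\beta_{u,v})\circ\nu_{v,u}.
\end{equation}
Following \cite[\S6.3]{MPP}, we always require $\FZ(1)=1$ and $\nu_{1,v}=\id=\nu_{v,1}$.
The functor is \emph{strong} if every $\nu_{u,v}$ is invertible.

\section{Equivalence between closed \texorpdfstring{$\cV$}{V}-monoidal categories and central functors}

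\subsection{Central functors to \texorpdfstring{$\cV$}{V}-monoidal categories}

Let $\cT$ be a monoidal category.
For $x\in\Zl(\cT)$, regard $f\in\cT(ax\to b)$ as a morphism $a\to b$ of degree $x$, and put $k^*f=(ak)\circ f$.
For $f:ax\to b$, $f':bx'\to b'$, and $g:cy\to d$, define
\[
f\bullet f':=(fx')\circ f',\qquad\qquad f\boxtimes g:=(a\,e_{c,x}\,y)\circ(fg).
\]

\begin{lem}\label{lem:Tautological}
With composition $\bullet$ and tensor product $\boxtimes$, this is a $\Zl(\cT)$-graded monoidal category.
\end{lem}
\begin{proof}
The operation $\bullet$ is associative, unital, and natural because $\cT$ is monoidal.
The operation $\boxtimes$ is natural because morphisms of $\Zl(\cT)$ commute with $e$, and its unit laws hold because $e_{1,x}$ and $e_{c,1}$ are identities.

For the two remaining axioms, we omit the identity factors around each $e$, and we use \eqref{eq:Hexagons} and the fact that maps acting on disjoint tensor factors commute.
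For $h:nz\to n'$,
\begin{align*}
(f\boxtimes g)\boxtimes h&=e_{n,x}\circ e_{n,y}\circ e_{c,x}\circ(fgh)\\
&=e_{n,x}\circ e_{c,x}\circ e_{n,y}\circ(fgh)=f\boxtimes(g\boxtimes h).
\end{align*}
For $g':dy'\to d'$, naturality of $e_{-,x'}$ with respect to $g:cy\to d$ gives the second step in
\begin{align*}
(f\boxtimes g)\bullet(f'\boxtimes g')
&=e_{c,x}\circ(fgx'y')\circ e_{d,x'}\circ(f'g')\\
&=e_{c,x}\circ e_{y,x'}\circ e_{c,x'}\circ(fx'gy')\circ(f'g')\\
&=e_{y,x'}\circ e_{c,xx'}\circ\big((f\bullet f')(g\bullet g')\big)\\
&=(x\,e_{y,x'}\,y')^*\big((f\bullet f')\boxtimes(g\bullet g')\big).\qedhere
\end{align*}
\end{proof}

Now let $(\cT,\FZ)$ be a pair as in Theorem \ref{thm:Oplax}.
We define $\cC=\TF$ by pulling back this grading.
It has the objects of $\cT$, a morphism $t$ of $\cV$ acts as $\cF(t)^*$, and
\begin{equation}\label{eq:Pullback}
\cC_v(a\to b):=\cT(a\cF(v)\to b),\qquad f\circ_\cC f':=\nu^*(f\bullet f'),\qquad f\otimes_\cC g:=\nu^*(f\boxtimes g).
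\end{equation}
In particular, for $f\in\cC_v(a\to b)$ and ordinary $k$,
\begin{equation}\label{eq:Whiskers}
f\circ_\cC k=f\circ k,\qquad\id_c\otimes_\cC f=cf,\qquad f\otimes_\cC\id_c=(a\,e_{c,\cF(v)})\circ(fc).
\end{equation}

\begin{prop}\label{prop:Category}
$\cC=\TF$ is a closed $\cV$-monoidal category with $\cC^\cV=\cT$, and $\cC(1\to-)$ has a left adjoint.
\end{prop}
\begin{proof}
Both operations are natural and unital because $\nu$ is.
An iterated product in $\cC$ is the corresponding product from Lemma \ref{lem:Tautological}, acted on by an iterated oplaxitor $\cF(uv\cdots)\to\cF(u)\cF(v)\cdots$.
By coassociativity this map does not depend on the bracketing, so both operations are associative.
For the same reason, \eqref{eq:Interchange} reduces to
\[
\nu_{u,v,u',v'}\circ\big(\cF(u)\,e_{\cF(v),\cF(u')}\,\cF(v')\big)=\cF(u\,\beta_{v,u'}\,v')\circ\nu_{u,u',v,v'},
\]
which is \eqref{eq:Braided} combined with naturality of $\nu_{u,-,v'}$.
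Thus $\cC$ is $\cV$-graded monoidal, and $\cC^\cV=\cT$ by \eqref{eq:Whiskers}.

Let $\cG$ and $[a,-]$ be right adjoint to $\cF$ and to $a\otimes-:\cT\to\cT$.
Then $\cT(a\cF(v)\to b)\cong\cV(v\to\cG([a,b]))$ naturally in $v$, so the presheaves are representable.
If $\varepsilon:a[a,c]\to c$ is the counit, then $f\mapsto(\id_a\otimes_\cC f)\circ_\cC\varepsilon=(af)\circ\varepsilon$ is the adjunction bijection
\[
\cT(b\cF(v)\to[a,c])\cong\cT(ab\cF(v)\to c).
\]
So $\cC$ is closed by Lemma \ref{lem:Pointwise}(2).
Finally, $\id_{\cF(v)}\in\cC_v(1\to\cF(v))$ is universal by \eqref{eq:Whiskers}.
\end{proof}

\subsection{\texorpdfstring{$\cV$}{V}-monoidal categories to central functors}

Let $\cC$ be as in Theorem \ref{thm:Oplax}, so that $\cT:=\cC^\cV$ is closed monoidal.
Choose a universal point $\eta_v:1\to\cF(v)$ in each degree $v$, with $\eta_1=\id_1$.
Since $a\otimes-$ has a right $\cV$-adjoint, Lemma \ref{lem:Universal}(1) shows that
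\begin{equation}\label{eq:Key}
a\eta_v:a\to a\cF(v)\quad\text{is universal for all $a$ and $v$.}
\end{equation}
In particular, two ordinary morphisms which agree after precomposition with $a\eta_v$ are equal.

\begin{defn}
A \emph{central point} is a point $p:1\to z$, with $z$ an object of $\Zl(\cT)$, such that
\begin{equation}\label{eq:Central}
(ap)\circ e_{a,z}=pa\qquad\text{for all }a.
\end{equation}
Given points $p,q$ of degrees $u,v$ and a morphism $t:u\to v$, a \emph{map $p\to q$ over $t$} is an ordinary morphism $k$ with $p\circ k=t^*q$.
\end{defn}

If $k$ and $l$ are maps over $s$ and $t$, then $kl$ is a map over $st$ by \eqref{eq:Plain}.
If they are composable, then $k\circ l$ is a map over $s\circ t$.

\begin{lem}\label{lem:Points}\mbox{}
\begin{enumerate}
\item There is a unique way to make $\cF(v)$ an object of $\Zl(\cT)$ so that $\eta_v$ is central.
\item If $p:1\to y$ and $q:1\to z$ are central, of degrees $u$ and $v$, then $pq$ is central, and $e_{y,z}$ is a map $pq\to qp$ over $\beta_{u,v}$.
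\item If $q:1\to z$ is central of degree $v$, then over each $t:u\to v$ there is exactly one map $\eta_u\to q$, and it is a morphism of $\Zl(\cT)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $\eta=\eta_v$ and $z=\cF(v)$.
By \eqref{eq:Key}, the equation $(a\eta)\circ e_{a,z}=\eta a$ has a unique solution, and $e_{1,z}=\id$.
For ordinary $k:a\to b$, both parts of \eqref{eq:Slide} give
\[
(a\eta)\circ(kz)\circ e_{b,z}=k\circ(b\eta)\circ e_{b,z}=k\circ(\eta b)=\eta k=(a\eta)\circ e_{a,z}\circ(zk).
\]
Moreover,
\[
(ab\eta)\circ(a\,e_{b,z})\circ(e_{a,z}\,b)=(a\eta b)\circ(e_{a,z}\,b)=\eta ab=(ab\eta)\circ e_{ab,z}.
\]
Cancelling $a\eta$ and $ab\eta$ gives naturality and the first equation of \eqref{eq:Hexagons}.

(2) We have $(apq)\circ(e_{a,y}\,z)\circ(y\,e_{a,z})=(paq)\circ(y\,e_{a,z})=pqa$.
By \eqref{eq:Slide},
\[
(pq)\circ e_{y,z}=p\circ(yq)\circ e_{y,z}=p\circ(qy)=\beta_{u,v}^*(qp).
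\]

(3) As $\eta_u$ is universal, there is a unique $k$ with $\eta_u\circ k=t^*q$.
Now cancel $a\eta_u$ in
\[
(a\eta_u)\circ(ak)\circ e_{a,z}=t^*\big((aq)\circ e_{a,z}\big)=t^*(qa)=(\eta_ua)\circ(ka)=(a\eta_u)\circ e_{a,\cF(u)}\circ(ka).\qedhere
\]
\end{proof}

For $t:u\to v$, let $\cF(t)$ be the map $\eta_u\to\eta_v$ over $t$.
Let $\nu_{u,v}$ be the map $\eta_{uv}\to\eta_u\eta_v$ over $\id_{uv}$.
By Lemma \ref{lem:Points}, these are morphisms of $\Zl(\cT)$.

\begin{prop}\label{prop:Functor}
These data form a braided oplax monoidal functor $\FZ:\cV\to\Zl(\cT)$, and $\cF$ has a right adjoint.
Up to monoidal natural isomorphism, $\FZ$ does not depend on the choice of $\eta$.
\end{prop}
\begin{proof}
Since $\eta_1=\id_1$, we have $\FZ(1)=1$.
In each remaining axiom, both sides are maps between the same points over the same morphism, so they are equal by Lemma \ref{lem:Points}(3):
\[
\renewcommand{\arraystretch}{1.25}
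\begin{array}{l|l|l}
\text{axiom}&\text{maps}&\text{over}\\\hline
\cF(\id_v)=\nu_{1,v}=\nu_{v,1}=\id&\eta_v\to\eta_v&\id\\
\cF(s\circ t)=\cF(s)\circ\cF(t)&\eta_u\to\eta_w&s\circ t\\
\cF(st)\circ\nu_{u',v'}=\nu_{u,v}\circ(\cF(s)\cF(t))&\eta_{uv}\to\eta_{u'}\eta_{v'}&st\\
\nu_{uv,w}\circ(\nu_{u,v}\,\cF(w))=\nu_{u,vw}\circ(\cF(u)\,\nu_{v,w})&\eta_{uvw}\to\eta_u\eta_v\eta_w&\id\\
\nu_{u,v}\circ e_{\cF(u),\cF(v)}=\cF(\beta_{u,v})\circ\nu_{v,u}&\eta_{uv}\to\eta_v\eta_u&\beta_{u,v}
\end{array}
\]
By construction, $\cF$ is left adjoint to $\cC(1\to-)$ with unit $\eta$.
Given a second choice $\eta'$, the maps $\eta_v\to\eta'_v$ over $\id_v$ are invertible, natural, and monoidal by the same uniqueness.
\end{proof}

\subsection{Equivalence}

\begin{proof}[Proof of Theorem \ref{thm:Oplax}]
Start with a pair $(\cT,\FZ)$, and choose $\eta_v=\id_{\cF(v)}$ in $\cC=\TF$.
By \eqref{eq:Pullback} and \eqref{eq:Whiskers},
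\[
\id_a\otimes_\cC\eta_v=\id_{a\cF(v)},\qquad\eta_v\otimes_\cC\id_a=e_{a,\cF(v)},\qquad t^*\eta_v=\cF(t),\qquad\eta_u\otimes_\cC\eta_v=\nu_{u,v}.
\]
So the given $e$, $\cF(t)$, and $\nu$ solve the equations which define the data of Proposition \ref{prop:Functor}, and we recover the same pair.

Now start with $\cC$, and form $(\cT,\FZ)$.
For a central point $p:1\to x$ and $f\in\cT(ax\to b)$, let $\Phi_p(f):=(ap)\circ f$, a graded morphism $a\to b$ of $\cC$.
Let $q:1\to y$ be another central point.
For $f':by\to b'$ and $g:cy\to d$, equations \eqref{eq:Slide} and \eqref{eq:Central} respectively give
\begin{align*}
\Phi_p(f)\circ\Phi_q(f')&=(\Phi_p(f)\,q)\circ f'=(apq)\circ(fy)\circ f'=\Phi_{pq}(f\bullet f'),\\
\Phi_p(f)\,\Phi_q(g)&=(apcq)\circ(fg)=(acpq)\circ(a\,e_{c,x}\,y)\circ(fg)=\Phi_{pq}(f\boxtimes g).
\end{align*}
If a morphism $k$ of $\Zl(\cT)$ is a map $p\to q$ over $t$, then
\[
\Phi_p(k^*g)=(cp)\circ(ck)\circ g=t^*\Phi_q(g).
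\]
The maps $\Phi_{\eta_v}:(\TF)_v(a\to b)\to\cC_v(a\to b)$ are bijections by \eqref{eq:Key}, and they fix ordinary morphisms.
Taking $k=\cF(t)$ shows that they are natural in $v$.
Taking $k=\nu_{u,v}$ gives $\Phi_{\eta_{uv}}(\nu^*-)=\Phi_{\eta_u\eta_v}(-)$, so they preserve composition and tensor product.
Hence they form an isomorphism of $\cV$-monoidal categories $\TF\cong\cC$ which is the identity on objects.
\end{proof}

\begin{remark}
Both constructions respect equivalences, so the correspondence also holds for equivalence classes.
To see this, suppress tensorators.
A $\cV$-monoidal equivalence $\cH:\cC\to\cC'$ takes the $\eta_v$ to universal points, and it takes the equations defining $e$, $\cF(t)$, and $\nu$ to the same equations for the $\cH(\eta_v)$.
Conversely, take a monoidal equivalence $\cH:\cT\to\cT'$ and a monoidal natural isomorphism $r_v:\cF'(v)\to\cH(\cF(v))$ in $\Zl(\cT')$.
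The bijections $f\mapsto(\cH(a)\,r_v)\circ\cH(f)$ then preserve the structure \eqref{eq:Pullback}, because $r$ intertwines $e$, $\cF(t)$, and $\nu$.
\end{remark}

\section{Tensored \texorpdfstring{$\cV$}{V}-monoidal categories}

\subsection{Classification of tensored closed \texorpdfstring{$\cV$}{V}-monoidal categories}

\begin{proof}[Proof of Theorem \ref{thm:Strong}]
By Lemma \ref{lem:Universal}(2), a tensored closed $\cC$ has universal points in all degrees, so it occurs in Theorem \ref{thm:Oplax}.
It remains to show that $\cC=\TF$ is tensored if and only if $\nu$ is invertible.

Up to isomorphism, the only universal morphism of degree $u$ out of $a$ is $h=\id_{a\cF(u)}\in\cC_u(a\to a\cF(u))$.
By Lemma \ref{lem:Universal}(2), $\cC$ is therefore tensored if and only if
\[
h\circ_\cC-:\cT(a\cF(u)\cF(v)\to b)\longrightarrow\cT(a\cF(uv)\to b)
\]
is bijective for all $a,b,u,v$.
By \eqref{eq:Pullback}, this map is precomposition with $a\,\nu_{u,v}$.
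By the Yoneda lemma, the condition says that every $a\,\nu_{u,v}$ is invertible.
Since we may take $a=1$, this holds if and only if every $\nu_{u,v}$ is invertible.
\end{proof}

\subsection{Are the half-braidings invertible?}

\begin{proof}[Proof of Theorem \ref{thm:Drinfeld}]
Let $\cC$ correspond to $(\cT,\FZ)$ under Theorem \ref{thm:Oplax}.
In each case, it suffices to match the extra conditions on the two sides.

(3) By \eqref{eq:Central}, we have $a\eta_vc=(ac\eta_v)\circ(a\,e_{c,\cF(v)})$.
By \eqref{eq:Key} and \eqref{eq:Yoneda}, this morphism is universal if and only if $a\,e_{c,\cF(v)}$ is invertible.
Every universal morphism is some $a\eta_v$ followed by an isomorphism.
Hence all the $-\otimes c$ preserve universal morphisms if and only if $\FZ$ takes values in $Z(\cT)$.

(2) If $\cC$ is biclosed, then so is $\cT$, and $\FZ$ takes values in $Z(\cT)$ by (3) and Lemma \ref{lem:Universal}(1).
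Conversely, suppose $\cT$ is biclosed and $\FZ$ takes values in $Z(\cT)$.
Let $\varepsilon:d'c\to d$ be the counit for $-\otimes c$ on $\cT$.
In $\cC=\TF$, the map
\[
f\longmapsto(f\otimes_\cC\id_c)\circ_\cC\varepsilon=(a\,e_{c,\cF(v)})\circ(fc)\circ\varepsilon
\]
is the composite of the bijections $\cT(a\cF(v)\to d')\cong\cT(a\cF(v)c\to d)\cong\cT(ac\cF(v)\to d)$.
So $\cC$ is biclosed by Lemma \ref{lem:Pointwise}(2).

(1) By definition, $\cC$ is rigid if and only if $\cT$ is.
Rigid categories are biclosed by Example \ref{ex:Rigid}, so this case is a restriction of (2).
\end{proof}

We end by showing that some such hypothesis is needed, even for tensored categories.

\begin{example}\label{ex:Counterexample}
Take $\cV=\mathsf{Set}$, so that enriched notions are the ordinary ones.
Let $\cT=\{\bot<1<\top\}$ be the poset of monotone self-maps of a two-element chain, with left-to-right composition as tensor product.
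Here $1$ is the identity, and the constant maps satisfy $a\bot=\bot$ and $a\top=\top$ for all $a$.

The category $\cT$ is closed, with $[a,c]=\max\{b:ab\le c\}$; this set is nonempty as it contains $\bot$.
It is tensored, since $\cT(a\to-)$ has the left adjoint sending $\emptyset$ to $\bot$ and every other set to $a$.
However, any functor $\mathsf{Set}\to\cT$ with a right adjoint sends $\emptyset$ to the initial object $\bot$.
This object has no invertible half-braiding, because $\top\bot=\bot$ is not isomorphic to $\bot\top=\top$.
So the tensored closed $\mathsf{Set}$-monoidal category $\cT$ comes from no pair with values in a Drinfeld center.
\end{example}

\end{document}
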